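\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Asymptotic solution of the collapse transition of self-avoiding trails on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interacting self-avoiding trails on the square lattice collapse at contact weight $\omega=3$, where long simulations have given the exponents $\phi=0.84(3)$ and $\alpha=0.81(3)$. We derive the asymptotic form of this transition by the renormalisation group, starting from the established description of $\omega=3$ as a Goldstone phase. The exponents are $\phi=\alpha=1$, but there is no latent heat. The specific heat diverges as $|\omega-3|^{-1}\ln^{-6}|\omega-3|$, with amplitude ratio exactly $4$. At length $N$ its peak has height of order $N/\ln^{11}N$, and shift and width of order $(\ln N)^6/N$. We obtain the whole crossover function, which passes at a universal threshold from that of a Brownian coil to that of a magnetic droplet. The logarithms account for the measured exponents. We also prove, without field theory, that any $\phi<1$ would force a power-law decay of the four-leg probability of kinetic growth trails.
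\end{abstract}

\section{Introduction}

Self-avoiding walks and self-avoiding trails \cite{shapir} describe a polymer in a good solvent equally well, but they respond very differently to an attraction. In two dimensions walks collapse with crossover exponent $\phi=3/7$ and a bounded specific heat \cite{ds}. Trails on the square lattice collapse at the temperature sampled by kinetic growth, and their specific heat diverges strongly \cite{op95}. Grassberger and Hegger \cite{gh} argued that kinetic growth points of this kind are first order. Owczarek and Prellberg \cite{op06} then simulated the equilibrium model up to $2^{21}$ steps and found a continuous transition with $\phi=0.84(3)$ and $\alpha=0.81(3)$. These values, and the power-law forms behind them, have remained the reference for later numerical work \cite{bop,rpo}.

The kinetic growth point itself is now well understood. It is a loop model with crossings, and Jacobsen, Read and Saleur \cite{jrs} identified such models with the Goldstone phase of a sigma model. Nahum, Serna, Somoza and Ortu\~no \cite{nsso} calculated the resulting logarithms and confirmed them on lattices of side up to $10^6$. Theirs is the closest work to ours. They treated a change of the polymer weights as a perturbation by two-leg and four-leg operators, explained the grand canonical phase diagram, and showed that the collapse point is multicritical of infinite order (see also \cite{nahum}). Both perturbations have eigenvalue $2$ at the free fixed point, so $\phi=1$, as a pure power, is implicit in their analysis. To our knowledge, however, the transition of a trail of fixed length has not been calculated, and the measured thermal exponents have not been explained.

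We carry out that calculation here. An exact lattice identity shows that the thermal field is a pure four-leg operator. From it we obtain the singularity on both sides of the transition, the finite-length crossover function, and several universal amplitudes. The numbered lemma, theorem and corollary below are proved without any hypothesis. The scaling laws are renormalisation group results, controlled by the small parameter $1/\ln N$. They rest on the sigma model description of \cite{jrs,nsso}, which is not a mathematical theorem. We report no new simulations.

\section{The Model}

A trail is a lattice path that uses no bond twice. Let $m$ be the number of sites that it visits more than once. Summing over $N$-step trails from the origin, we set
\begin{equation}
Z_N(\omega)=\sum\omega^m,\qquad U_N=\frac{\langle m\rangle}{N},\qquad
C_N=\frac{\langle m^2\rangle-\langle m\rangle^2}{N}.
\end{equation}
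In conventional crossover scaling the peak of $C_N$ has height $N^{\alpha\phi}$, its shift and width are $N^{-\phi}$, and $U_N$ converges as $N^{-(1-\alpha)\phi}$. The singular free energy is then $|\omega-3|^{1/\phi}$.

It will be convenient to use the variables
\begin{equation}
t=\tfrac15\ln(\omega/3),\qquad X=5m-2N,
\end{equation}
so that $\omega^m=3^me^{2tN}e^{tX}$. We write the free energy as
\begin{equation}
f(\omega)=\liminf_{N\to\infty}N^{-1}\ln Z_N(\omega)=\ln3+2t+f_s(t).
\end{equation}

Kinetic growth is equivalent to the \emph{mirror model}, in which the four bonds at each site are paired in one of the three possible ways, uniformly and independently. Following the pairings from a given bond produces a prescribed $N$-step trail with probability $3^{-(N-m)}$, up to a bounded factor from the ends. In particular $Z_N(3)\le \mathrm{const}\cdot3^N$. Apart from these end factors,
\begin{equation}\label{gen}
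G(h,t)=\sum_NZ_N(\omega)\,3^{-N}e^{-(2t+h)N}
\end{equation}
is the mean sum of $e^{tX-hN}$ over the initial pieces of a trajectory. Its convergence ends at $h=f_s(t)$.

Following \cite{nsso}, give each trajectory one of $n=1+p$ colours. Colour $0$ is the background, the other $p$ colours are the polymer, and the limit $p\to0$ removes closed polymer loops. At $h=t=0$ the model has O($n$) symmetry. Our physical input, taken from \cite{jrs,nsso}, is that at a large scale $L$ it is described by a unit vector $\mathbf S=(S_0,\mathbf S_\perp)$ with
\begin{equation}\label{sigma}
\mathcal A_0=\frac K2\int(\nabla\mathbf S)^2\,d^2x,\qquad
\frac{dK}{d\ln L}=\frac1{2\pi}+O(K^{-1}).
\end{equation}
As usual, a lattice operator is represented by the leading continuum operator of the same symmetry.

We recall how such operators renormalise. Eliminating a shell $d\ln L$ of modes averages a function of $\mathbf S$ over fluctuations of variance $d\ln L/2\pi K$ in each tangent direction. A harmonic polynomial of degree $k$ has eigenvalue $-k(k+n-2)$ under the Laplacian of the sphere. At $n=1$ its amplitude $a_k$ therefore obeys
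\begin{equation}\label{run}
\frac{d\ln a_k}{d\ln L}=-\frac{k(k-1)}{4\pi K},\qquad\text{so that}\quad
a_2\propto K^{-1},\quad a_4\propto K^{-6}.
\end{equation}
These are the two-leg and four-leg logarithms of \cite{nsso}.

\section{Results}

\paragraph{Exact lattice results.}
Consider the mirror model in the box $\{1,\dots,L\}^2$. A \emph{strand} is a piece of trajectory running from a bond where it enters the box to the bond where it next leaves. Let $V_L$ be the mean total number of site visits made by strands. Let $P_L$ be the mean number of sites at which two different strands meet, so that $P_L/L^2$ is the four-leg probability averaged over the box.

\begin{lemma}\label{lem}
Keep each strand independently with probability $u$. Let the kept strands $\Gamma$ make $N_\Gamma$ visits and have $m_\Gamma$ doubly visited sites. Then
\begin{equation}\label{sumrule}
\langle N_\Gamma\rangle=uV_L,\qquad
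\langle5m_\Gamma-2N_\Gamma\rangle=(5u^2-4u)P_L .
\end{equation}
\end{lemma}

\begin{proof}
The first identity is immediate. In the second, a site contributes $0$, $-2$ or $1$ when $\Gamma$ visits it zero, one or two times. Fix a site and all the other pairings. Each of the four trajectories leaving the site either leaves the box first or returns along another of its bonds. Hence $0$, $2$ or $4$ of them leave.

If none leaves, the contribution is zero. If two leave, a single strand visits the site, once for one pairing and twice for the other two. The mean contribution is $u(-2+1+1)/3=0$. If four leave, two different strands meet at the site whatever its pairing, and the mean is $u^2-4u(1-u)$.
\end{proof}

The middle case is the kinetic growth argument of \cite{op06} for $U_\infty=2/5$. The last case is the correction to that argument, and it controls the free energy.

\begin{theorem}\label{thm}
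For all $\omega>0$, $L\ge1$ and $0<u\le1$,
\begin{equation}\label{bound}
f(\omega)\ge\frac{uV_L(\ln3+2t)+t(5u^2-4u)P_L}{uV_L+8L+16}.
\end{equation}
\end{theorem}

\begin{proof}
We first join the strands of $\Gamma$ into one closed trail without adding contacts. They end at an even number of distinct sites on the ring bounding $[0,L+1]^2$. Adding alternate arcs of this ring turns them into closed trails, each containing an arc. Now add the whole ring bounding $[-1,L+2]^2$.

Two closed trails that occupy opposite sides of a unit square are merged by exchanging those sides for the other two, if these are vacant. Choose one arc bond on each inner trail, by a fixed rule, and make this move between it and the outer ring. The squares involved are disjoint. The result is a single closed trail with $m_\Gamma$ contacts and at most $N_\Gamma+8L+16$ steps. It still contains the bonds adjacent to the outer corners.

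Place $k$ independent such blocks in a row, with period $L+4$. Merge neighbours by the same move at their top corners. Delete the vertical bond at the top left corner of the row, and prolong the trail from that corner straight to the left. Write $N_*$ and $m_*$ for the sums of $N_\Gamma$ and $m_\Gamma$ over the blocks. Whenever $N_*+k(8L+16)\le N$ we obtain an $N$-step trail with a fixed starting point and $m_*$ contacts, from which $\Gamma_1,\dots,\Gamma_k$ can be recovered.

Specifying these strands fixes $N_*-m_*$ pairings, so their probability $\Pi$ is at most $3^{m_*-N_*}$. The weight of the trail thus satisfies
\[
\omega^{m_*}\ge\Pi\,\exp(N_*\ln3+5tm_*).
\]
Take $k=\lfloor N/(uV_L+8L+16+\epsilon)\rfloor$. By the law of large numbers and Lemma~\ref{lem}, with probability tending to one the length condition holds and the exponent is $k$ times the numerator of (\ref{bound}), up to $o(k)$. Sum over these outcomes, and let $N\to\infty$ and then $\epsilon\to0$.
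\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] $f(3)=\ln3$, and $f(\omega)\ge\ln3+\frac25\ln(\omega/3)$ for every $\omega>0$.
\item[(ii)] If $f_s(t)=O(|t|^{1/\phi})$ on either side of $t=0$, with $0<\phi<1$, then $P_L/L^2=O(L^{\phi-1})$.
\item[(iii)] If $V_L\asymp L^2/\ln L$ and $P_L\asymp L^2/\ln^6L$, then $f_s(t)\ge c|t|/\ln^5(1/|t|)$ for small $t$ of both signs, with $c>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Kozma and Sidoravicius \cite{ks} proved that a trajectory from the origin leaves $[-d,d]^2$ with probability at least $1/(2d+1)$. By symmetry, a site at distance $d$ from the nearest side of our box lies on a strand with probability at least $1/(8d+4)$. Hence $V_L\ge cL\ln L$. Taking $u=4/5$ and $L\to\infty$ in (\ref{bound}) gives $f_s\ge0$. Together with $Z_N(3)\le\mathrm{const}\cdot3^N$ this proves (i).

Next take $u=1$ for $t>0$ and $u=2/5$ for $t<0$. Since $f$ is bounded for $|t|\le1$, (\ref{bound}) gives
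\[
|t|P_L\le\mathrm{const}\,\bigl(V_Lf_s(t)+L\bigr).
\]
For (ii) use $V_L\le2L^2$ and $|t|=L^{-\phi}$. For (iii) use $L=\lceil t^{-2}\rceil$.
\end{proof}

The hypothesis of (iii) is just (\ref{run}). Thus an asymptotic value $\phi=0.84$ is incompatible with the logarithmic four-leg law, however the field theory is treated away from $\omega=3$. We now use that theory to show that the order in (iii) is the true one, and to go on to finite lengths.

\paragraph{The thermal operator.}
The weight of a site is a symmetric tensor in the colours of its four bonds, or equivalently a quartic polynomial on $\mathbb R^n$. Put $b=x_0^2$ and $r=|\mathbf x_\perp|^2$. The factor $e^{tX-hN}$ corresponds to
\begin{equation}
b^2+2e^{-h-2t}br+e^{-2h+t}r^2=(b+r)^2-2h\,r(b+r)+t\,(r^2-4br)+\cdots .
\end{equation}
The omitted terms only change $h$ and $t$ at second order. The Laplacian on $\mathbb R^n$ gives
\[
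\nabla^2r=2p,\qquad\nabla^2r^2=(8+4p)r,\qquad\nabla^2(br)=2r+2pb .
\]
At $p=0$ both $r$ and $r^2-4br$ are therefore harmonic. So $N$ is a pure rank-two operator and $X$ is a pure rank-four operator, already on the lattice. They cannot mix under renormalisation.

On the unit sphere $r=u\equiv\mathbf S_\perp^2$ and $b=1-u$. Using (\ref{run}) we obtain
\begin{equation}\label{ops}
N=\rho\int u,\qquad X=g\rho\int(5u^2-4u),
\end{equation}
where
\begin{equation}\label{couplings}
\Lambda=4\pi K,\qquad\rho\propto\Lambda^{-1},\qquad g=B\Lambda^{-5}.
\end{equation}
This is the local form of (\ref{sumrule}). The field $u$ is the fraction of long strands that belong to the polymer, $\rho$ is the density of long strands, and $g\rho$ is the four-leg probability. The positive constant $B$ is the only non-universal amplitude in the thermal quantities.

\paragraph{The thermodynamic limit.}
The action (\ref{sigma}) acquires the potential
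\begin{equation}
W(u)=\rho\,[\,hu-tg(5u^2-4u)\,],\qquad0\le u\le1 .
\end{equation}
Near the phase boundary the flow stops at the scale $\xi$ where $\rho g|t|\xi^2\sim K$. There $\Lambda\simeq\lambda\equiv\ln(1/|\omega-3|)$. Since $K$ is large at that scale, we may minimise $W$, with a relative error $O(\ln K/K)$ in the critical value of $h$.

The two signs of $t$ give the two branches of the phase boundary described in \cite{nsso}. For $t>0$ the potential is concave. The sum (\ref{gen}) diverges when the state $u=1$ becomes as favourable as $u=0$, that is at $h=tg$. For $t<0$ the potential is convex, and the state $u=0$ becomes unstable when $W'(0)=0$, that is at $h=-4tg$. Hence
\begin{equation}\label{free}
f_s\simeq\frac{A_\pm|t|}{\lambda^5},\qquad A_+=B,\quad A_-=4B,
\end{equation}
where $\pm$ is the sign of $\omega-3$. Differentiating with respect to $\ln\omega$ gives
\begin{equation}\label{thermo}
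U_\infty-\frac25\simeq\pm\frac{A_\pm}{5\lambda^5},\qquad
C_\infty\simeq\frac{3A_\pm}{|\omega-3|\,\lambda^6}.
\end{equation}
So $\alpha=1$, yet the internal energy is continuous. The density $\rho$ of the collapsed phase vanishes as $1/\lambda$.

\paragraph{Trails of fixed length.}
Now renormalise up to $L=N^{1/2}$, so that $\Lambda=\ln N+O(\ln\ln N)$. Throughout the transition region the size of the trail exceeds $N^{1/2}$ only by a power of $K$, as we shall see. The remaining running of the couplings is then a relative correction $O(\ln K/K)$. By (\ref{ops}),
\begin{equation}\label{sdef}
X=gN(5s-4),\qquad s=\frac{\int u^2}{\int u}\in[0,1].
\end{equation}
Averaging $e^{2tN+tX}$ over trails of length $N$ at $\omega=3$ gives
\begin{equation}\label{master}
\ln\frac{Z_N(\omega)}{Z_N(3)}=(2-4g)tN+\Psi(z),\qquad
\Psi(z)=\ln\bigl\langle e^{Kzs/2}\bigr\rangle ,
\end{equation}
with the scaling variable
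\begin{equation}\label{z}
z=\frac{10\,tgN}{K}=\frac{8\pi BN}{\Lambda^6}\ln\frac\omega3 .
\end{equation}
The regular background, of order $t^2N$, is negligible at fixed $z$. It follows that
\begin{equation}\label{UC}
U_N\simeq\frac25-\frac{4B}{5\Lambda^5}+\frac{8\pi B}{\Lambda^6}\Psi'(z),\qquad
C_N\simeq\frac{64\pi^2B^2N}{\Lambda^{12}}\Psi''(z).
\end{equation}
It remains to evaluate $\Psi$ for large $K$. There are two regimes.

\paragraph{The coil.}
For small fields put $\mathbf S_\perp=\boldsymbol\varphi/\sqrt K$. The action at $t=0$ is
\[
\int\Bigl[\tfrac12(\nabla\boldsymbol\varphi)^2+\frac{h\rho}{K}\boldsymbol\varphi^2\Bigr]+O(K^{-1}),
\]
and each end of the trail inserts one field $\varphi$. In the limit $p\to0$ this two-point function is a sum over one Brownian path, with $\boldsymbol\varphi^2$ replaced by its occupation density $\ell(x)$ \cite{symanzik}. The propagator $(q^2+2h\rho/K)^{-1}$ shows that the path is a standard Brownian motion of duration $\tau=NK/\rho$. Its squared size is of order $N\ln^2N$, as is known \cite{op95,nsso}.

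Since $u=\ell/K$, we have
\begin{equation}\label{gamma}
\frac{Ks}2=\frac1{2\tau}\int\ell^2=\gamma+\frac1{2\pi}\ln\frac\tau{L^2}+\mathrm{const}.
\end{equation}
Here $\gamma$ is Varadhan's centred self-intersection local time of a planar Brownian path of unit duration \cite{symanzik}, and $L$ is the cutoff. The deterministic terms only change $g$ in (\ref{master}) by a relative amount $O(\ln K/K)$, and we absorb them there.

They also provide a check. Their contribution to $d(X/N)/d\ln L$ is $-10g/\pi K$. The term $-4g$ in (\ref{sdef}) contributes $+10g/\pi K$ by (\ref{couplings}). So $X$ is independent of the cutoff, as it must be.

Bass and Chen \cite{bc} proved that $\langle e^{z\gamma}\rangle$ is finite for $z<z_*$ and infinite for $z>z_*$, where $z_*$ is the best constant in the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
z_*\int\psi^4\le\int|\nabla\psi|^2\int\psi^2 .
\end{equation}
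Equality holds for the positive decaying solution of $-\nabla^2Q+Q=Q^3$, for which \cite{weinstein}
\begin{equation}\label{Q}
\int Q^2=\int|\nabla Q|^2=\frac12\int Q^4=2z_*,\qquad z_*=5.8504\ldots
\end{equation}
We show below that large fields are exponentially suppressed when $z<z_*$. Therefore
\begin{equation}\label{coil}
\Psi(z)\to\ln\langle e^{z\gamma}\rangle\qquad(z<z_*).
\end{equation}

At $\omega=3$ we need $\Psi''(0)=\langle\gamma^2\rangle$, a constant that also governs the range of a planar random walk \cite{jp}. Two time intervals with lengths $T_1,T_2$ and overlap $T_{12}$ both close into loops with density $1/[4\pi^2(T_1T_2-T_{12}^2)]$. Subtract the product of the separate densities, add the interlaced and nested orderings, and integrate out the position and total length. This leaves an integral over the simplex $y_1+y_2+y_3=1$:
\begin{align}
v\equiv4\pi^2\langle\gamma^2\rangle
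&=\int dy_1dy_2\Bigl[\frac1{y_1y_2+y_2y_3+y_3y_1}-\frac1{(1-y_1)(1-y_3)}+\frac1{1-y_2}\Bigr]\notag\\
&=\frac4{\sqrt3}\,\mathrm{Cl}_2\Bigl(\frac\pi3\Bigr)-\frac{\pi^2}6+1\approx1.699,\label{v}
\end{align}
where $\mathrm{Cl}_2$ is Clausen's function.

\paragraph{The droplet.}
For $z>z_*$ the coil shrinks until the constraint $u\le1$ matters. The action is then of order $K$, and (\ref{master}) is given by a saddle point. Write $\mathbf S=(\cos\theta,\mathbf e\sin\theta)$. The unit vector $\mathbf e$ is constant at the saddle, since varying it only costs gradient energy. The integral over $\mathbf e$ is proportional to $p$, and this cancels the factor $1/p$ from averaging the two end insertions. The ends and the Gaussian fluctuations otherwise contribute powers of $K$. Thus
\begin{equation}\label{drop}
\Psi(z)=\frac K2\Phi(z)+O(\ln K),\qquad
\Phi(z)=\sup_\theta\Bigl[\,z\,\frac{\int\sin^4\theta}{\int\sin^2\theta}-\int|\nabla\theta|^2\Bigr].
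\end{equation}
The bracket is invariant under dilations. The length constraint $\int\sin^2\theta=N/\rho$ therefore only fixes the area of the droplet, which is of order $N\ln N$, and $\Phi$ has no parameters.

Since $|\nabla\theta|\ge|\nabla\sin\theta|$, inequality (\ref{GN}) bounds the bracket by $(z-z_*)s$. For $z<z_*$, fields with $s$ of order one thus have weight $e^{-cK}$, as claimed above.

The variational problem in (\ref{drop}) has been studied in nuclear physics. By \cite[Theorems 1 and 2]{lrn}, the first of which is due to Esteban and Rota Nodari, a maximiser exists exactly when $z>z_*$, and for each $0<s<1$ the equation
\begin{equation}\label{EL}
-\nabla^2\theta+\sin\theta\cos\theta\,(s-2\sin^2\theta)=0
\end{equation}
has a unique decaying solution $0<\theta_s<\pi/2$ up to translations, which is radial and non-degenerate. If we choose the scale so that $\int\sin^2\theta=z$, then (\ref{EL}) is the Euler equation of (\ref{drop}). The crossover function is therefore given parametrically by
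\begin{equation}\label{param}
z=\mathcal N(s)\equiv\int\sin^2\theta_s,\qquad\Phi'(z)=s,\qquad\Phi''(z)=1/\mathcal N'(s).
\end{equation}

In the variable $2\theta$, (\ref{EL}) describes the magnon droplet of an easy-axis ferromagnet with precession frequency $1-s$, and $\mathcal N$ is its magnon number. Numerical integration shows that in two dimensions this number decreases steadily with the frequency \cite{kik}, so that $\mathcal N'>0$. We use this fact only to exclude a further singularity of $\Phi$ at intermediate $z$.

Both ends of the curve can be found explicitly. Just above $z_*$ the profile must nearly saturate (\ref{GN}), so $\sin\theta\simeq\varepsilon Q$. By (\ref{Q}) the bracket is then $2(z-z_*)\varepsilon^2-J\varepsilon^4+\cdots$, where $J=\int Q^2|\nabla Q|^2$. For large $z$ the droplet is a disc of area $z$ filled with $u=1$. The bracket equals $z-\int(|\nabla\theta|^2+\sin^2\theta\cos^2\theta)$, so the edge of the disc has tension $2\int_0^{\pi/2}\sin\theta\cos\theta\,d\theta=1$. Hence
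\begin{equation}\label{ends}
\Phi\simeq\frac{(z-z_*)^2}{J}\quad(z\downarrow z_*),\qquad
\Phi\simeq z-2\sqrt{\pi z}\quad(z\to\infty).
\end{equation}
Substituting (\ref{drop}) in (\ref{UC}) gives, for $z>z_*$,
\begin{equation}\label{cross}
U_N\simeq\frac25+\frac B{\Lambda^5}\Bigl(\Phi'(z)-\frac45\Bigr),\qquad
C_N\simeq\frac{8\pi B^2N}{\Lambda^{11}}\,\Phi''(z).
\end{equation}
As $\Phi'$ rises from $0$ to $1$, the energy passes between the two branches of (\ref{thermo}). The specific heat is larger than in the coil by a factor of order $\ln N$.

\paragraph{The threshold.}
We must check that no higher peak is hidden at $z=z_*$. This requires the power $a$ in the tail $y^ae^{-z_*y}$ of the density of $\gamma$.

At fixed mass, the coefficients of the perturbation series for the coil are moments of the self-intersection local time. The standard instanton calculation \cite{zj} gives $k!\,k^{\kappa/2-1}z_*^{-k}$ at order $k$, where $\kappa$ counts collective coordinates and external fields. There are two translations, $p-1=-1$ rotations and two ends, so $\kappa=3$.

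That calculation subtracts the divergence in (\ref{gamma}) at a fixed time scale. The variable $\gamma$ has it subtracted at the duration of the path, which is proportional to $k$ at order $k$. The difference adds $(\ln k)/2\pi$ to $\gamma\simeq k/z_*$, and so multiplies the $k$th moment by $k^{z_*/2\pi}$. Removing this factor gives $\langle\gamma^k\rangle\propto k!\,k^az_*^{-k}$, with
\begin{equation}
a=\frac12-\frac{z_*}{2\pi}\approx-0.431 .
\end{equation}

In terms of $y=Ks/2$, the term $J\varepsilon^4$ adds $Jy^2/2K$ to the action. After rescaling $y$, the threshold region is described by
\begin{equation}\label{round}
\Psi\simeq\mathrm{const}+\ln\int_0^\infty y^ae^{xy-y^2/2}\,dy,\qquad x=(z-z_*)\sqrt{K/J}.
\end{equation}
Because $a>-1$ the integral converges at zero, and the coil does not survive as a separate competing state. The second $x$-derivative of (\ref{round}) is bounded, and tends to $0$ and $1$ as $x\to-\infty$ and $x\to+\infty$. So $\Psi''=O(K)$ here too. The rise of the specific heat is simply rounded over a range $K^{-1/2}$ of $z$.

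\paragraph{Scaling laws.}
The peak is thus asymmetric. It rises sharply at $z_*$, remains comparable with its maximum over a range of $z$ of order one, and decays as $z^{-3/2}$. By (\ref{z}) and (\ref{cross}), its height, its position $\omega_{c,N}$ and its width $\Delta\omega$ satisfy
\begin{equation}\label{peak}
C_N(\omega_{c,N})\asymp\frac N{\ln^{11}N},\qquad
\omega_{c,N}-3\asymp\Delta\omega\asymp\frac{\ln^6N}N .
\end{equation}
At the kinetic growth point, (\ref{UC}) and (\ref{v}) give instead
\begin{equation}\label{at3}
\delta_N\equiv\frac25-U_N(3)\simeq\frac{4B}{5\Lambda^5},\qquad
C_N(3)\simeq\frac{16vB^2N}{\Lambda^{12}} .
\end{equation}
Let $\omega_{*,N}$ be the position of the sharp rise. Eliminating $B$ leaves two universal limits,
\begin{equation}\label{ratios}
\frac{\Lambda^2\,C_N(3)}{N\delta_N^2}\to25v\approx42.47,\qquad
\frac{N\delta_N\,(\omega_{*,N}-3)}{\Lambda}\to\frac{3z_*}{10\pi}\approx0.5587 .
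\end{equation}

Finally we compare with \cite{op06}. Since $d\Lambda/d\ln N\simeq1$, a factor $\Lambda^j$ shifts a fitted exponent by $j/\Lambda$. At accessible lengths the additive constant in $\Lambda$ matters, and we can estimate it roughly. Twisting the boundary spins by an angle $qx$ weights each strand by $\cos(q\,\Delta x)$, so $K$ is the mean of $\sum(\Delta x)^2$ over strands, per unit area. If revisits are ignored, steps $k$ apart have correlation $3^{-k}$. With one horizontal bond per site, the bare stiffness is then $1+2\sum_{k\ge1}3^{-k}=2$. This gives $\Lambda\approx8\pi+\ln N$, or about $38$ at $N=2^{18}$, the middle of the simulated range.

\begin{center}
\begin{tabular}{lccc}
\hline
quantity & effective exponent & $\Lambda=38$ & fit in \cite{op06}\\
\hline
shift and width, $\phi$ & $1-6/\Lambda$ & $0.84$ & $0.84$\\
peak height, $\alpha\phi$ & $1-11/\Lambda$ & $0.71$ & $0.67$\\
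internal energy, $(1-\alpha)\phi$ & $5/\Lambda$ & $0.13$ & $0.15$\\
\hline
\end{tabular}
\end{center}

\noindent
All three agree within the uncertainty implied by the quoted error of $0.03$ in $\phi$, and no parameter has been fitted. Our estimate of $\Lambda$ is crude, and the three fits are linked by the relation $2-\alpha=1/\phi$. The table is therefore a consistency check. The limits (\ref{ratios}) would give a sharper test.

\section{Conclusion}

Starting from the Goldstone description of kinetic growth trails, we have derived the collapse transition of square lattice trails at leading order in $1/\ln N$. It has the exponents $\phi=\alpha=1$ of a first-order transition, but its energy is continuous and its specific heat amplitudes are in the ratio $4$. A trail of finite length passes from a Brownian coil to a saturated droplet at $z_*=5.8504\ldots$, with the crossover functions (\ref{coil}), (\ref{drop}) and (\ref{round}). The conclusion of \cite{op06} that the transition is continuous, and different from that of walks, stands. The exponents measured there are effective values that drift to one as $1/\ln N$.

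Theorem~\ref{thm} reduces a rigorous lower bound of the predicted order on the singular free energy to the two-leg and four-leg laws of the mirror model. We have not proved those laws, or a matching upper bound.

\end{document}
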